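\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{{\sf E}}
\newcommand{\F}{{\sf F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
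\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\cl}{cl}

\title[2-Verma modules and Ext algebras]
{2-Verma modules, Ext algebras and the Khovanov--Rozansky link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Naisse and Vaz that a parabolic
2-Verma module for $\gl_{2n}$ produces the triply graded link homology.
Reading the floating dot as an extension class, we identify their chain complex
with the Hochschild cohomology of the Rouquier complex, over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Rozansky~\cite{KR} lifted the HOMFLY-PT polynomial to a triply
graded homology of links. Khovanov~\cite{Kh} then showed that this homology is
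obtained by applying Hochschild cohomology to Rouquier's complexes of Soergel
bimodules.

\smallskip

Another route starts from representation theory. Queffelec and
Sartori~\cite{QS} wrote the closure of a braid $b$ on $n$ strands in terms of
the Chevalley generators of quantum $\gl_{2n}$. Naisse and Vaz~\cite{NV1} let
this expression act on a categorified parabolic Verma module, and obtained a
chain complex $C(\cl(b))$. Their main result, \cite[Theorem~B]{NV1}, says that
its homology is a link invariant and agrees with that of Khovanov and Rozansky.

\smallskip

The proof in~\cite{NV1} consists of three separate arguments. The first Markov
move is checked by sliding a crossing along the ladder, using computations of
Queffelec and Rose~\cite{QR}. The second is checked by computing the
differential in bases of diagrams. Finally, the two theories are compared web by
web, through the MOY relations and the induction of Wu and Rasmussen~\cite{Ra}.
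In this paper we reduce the theorem to the bijectivity of one algebra
homomorphism.

\subsubsection*{Summary of the paper and description of the main results}

The 2-Verma module is built from a KLR algebra $A$ with one extra generator, the
floating dot. Its projective modules $P_\bi$ are indexed by words $\bi$ in the
simple roots. To each word we attach a module $M_\bi$ over a polynomial ring, by
successively adjoining roots of polynomials. Dots and crossings act on these
modules by the usual formulas, and we let the floating dot act as the class of a
first order deformation. This gives a homomorphism $\rho$ from $A$ to an Ext
algebra. The words needed for braid closures form sets $\cW_k$, defined in
\S\ref{ssec:ranks}.

\begin{thma}[Theorem~\ref{thm:iso}]
Over $\bZ$, the map $\rho\colon\Hom(P_\bi,P_\bj)\to\Ext(M_\bi,M_\bj)$ is an
isomorphism for all $\bi,\bj\in\cW_k$ of the same content.
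\end{thma}

The reason is the following. Both sides are free over a ring of symmetric
polynomials and have the same graded rank, so the determinant of $\rho$ is an
integer. After inverting the discriminant the modules $M_\bi$ split into
points, and $\rho$ is easily seen to be onto. So the determinant is $\pm1$.

\smallskip

The Rickard complexes are made of units and counits of adjunctions, and an
equivalence of categories preserves these. We therefore never have to compute a
differential in $A$, and we get the theorem of Naisse and Vaz at the level of
chain complexes.

\begin{thmb}[Theorem~\ref{thm:HH}, Proposition~\ref{prop:markov},
Corollary~\ref{cor:final}]
Over any commutative ring, $C(\cl(b))$ is isomorphic, up to an explicit shift, to
the Hochschild cohomology of the Rouquier complex of $b$. Its homotopy type is
invariant under the Markov moves. Its homology $H(b)$ is a triply graded link
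invariant whose Euler characteristic is the HOMFLY-PT polynomial. Over $\bQ$,
$H(b)$ is isomorphic to the Khovanov--Rozansky homology $\HKR(b)$, after
regrading.
\end{thmb}

From~\cite[\S4]{NV1} we use only the definition of $C(\cl(b))$. As in that paper,
we take as given the categorical action constructed in~\cite{NV2}. We also quote
the polynomial representation and the standard spanning set of a KLR algebra,
the braid relations for Rouquier complexes, and Khovanov's description of
$\HKR$.

\smallskip

Several ideas come from earlier work. For $j>0$, our functors $E_j,F_j$ are those
of the action on the equivariant cohomology of partial flag
varieties~\cite{KL3}, which is related to Soergel bimodules in~\cite{MSV}.
Algebras of KLR type describe morphisms of singular Soergel bimodules
in~\cite{KS,We}, and these are the closest predecessors of Theorem~A that we
know. Koszul duals of cohomology rings already appear in the categorification of
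$\mathfrak{sl}_2$ Verma modules in~\cite{NV0}. Combining localization with a
count of graded ranks is a method of Soergel~\cite{So}. The freeness of
Hochschild cohomology~\cite{Ra,GHMN} and its Markov
invariance~\cite{KR,Kh,Kr,Ro2} are known. We reprove them, since here they take
little extra work.

\section{Parabolic 2-Verma modules}

\subsection{Dg-enhanced KLR algebras}

Fix $n\geq1$ and a commutative ring $\Bbbk$. The simple roots of $\gl_{2n}$ are
indexed by $I=\{1-n,\dots,n-1\}$. We view $\{-n,\dots,n\}$ as a tree with
root~$0$, so that $j$ is a \emph{child} of $i$ if $|j-i|=1$ and $|j|>|i|$. The
\emph{content} $\nu=(\nu_i)$ of a word $\bi=i_1\cdots i_m$ in $I$ counts its
letters. We set $\nu_{\pm n}=0$ and
\[
d_j=d_j(\nu)=\nu_i-\nu_j\qquad\text{for $j$ a child of $i$.}
\]
The corresponding weight is $(\beta-d_{-n},\dots,\beta-d_{-1},d_1,\dots,d_n)$,
where $q^\beta=\lambda$. Its value on the $i$th coroot is $c_i=d_i-d_j$ if
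$i\neq0$ has child $j$, and $c_0=\beta-d_{-1}-d_1$.

Let $A=\bigoplus_\nu A(\nu)$ be the algebra called $R_\p^\beta$
in~\cite[\S3]{NV1}. It is generated by idempotents $1_\bi$, dots $y_r$ and
crossings $\tau_r$, subject to the relations of the KLR algebra of~\cite{KL1},
and by a \emph{floating dot} $\omega$. We impose $1_\bi=0$ whenever $i_1\neq0$.
The floating dot commutes with the idempotents, the dots and the $\tau_r$ for
$r\geq2$, and satisfies
\begin{equation}\label{eq:omega}
\omega^2=0,\qquad \omega\tau_1\omega\tau_1+\tau_1\omega\tau_1\omega=0,
\end{equation}
the second relation being imposed on words starting with $00$. We write degrees
as monomials in $q,\lambda$ and the homological variable $h$, and denote shifts
by the same monomials. A dot has degree $q^2$ and $\omega$ has degree
$\lambda^2h$. A crossing has degree $q^{-2}$, $q$ or $1$ when its labels are
equal, adjacent or distant. The differential of $A$ is zero, so we treat $A$ as a
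graded algebra. The Koszul signs of the dg setting do not change the isomorphism
type of the complexes below.

Put $P_\bi=A1_\bi$, and let $\Hom$ denote maps of all degrees. Using the
anti-automorphism that flips diagrams upside down, we identify
$\Hom(P_\bi,P_\bj)$ with $1_\bj A1_\bi$, compatibly with composition. If
$\nu_0=k$, the ring $Z_k$ of symmetric polynomials in the dots on the strands
labeled $0$ maps to the center of $A(\nu)$. The flip gives an isomorphism of
graded $Z_k$-modules
\begin{equation}\label{eq:flip}
\Hom(P_\bi,P_\bj)\cong\Hom(P_\bj,P_\bi).
\end{equation}

\subsection{The categorical action}

Adding a strand labeled $i$ on the right gives an induction functor $\F_i$ from
$A(\nu)$-modules to $A(\nu+i)$-modules, with $\F_iP_\bi=P_{\bi i}$. Let $\Res$ be
its right adjoint, and put $\E_i=q^{1-c_i(\nu)}\Res$. We write
$[c]=q^{c-1}+q^{c-3}+\dots+q^{1-c}$, and $1_{\nu,0}$ for the sum of the
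$1_{\bi0}$ with $\bi$ of content $\nu$.

\begin{thm}[{\cite[Theorem 5.17 and \S6]{NV2}}]\label{thm:action}
\leavevmode
\begin{enumerate}
\item[(a)] $A(\nu)=0$ if some $d_j(\nu)$ is negative.
\item[(b)] We have $\E_j\F_i\cong\F_i\E_j$ for $i\neq j$. For $j\neq0$ and
$c=c_j(\nu)$, we have on $A(\nu)$-modules
\[
\E_j\F_j\cong\F_j\E_j\oplus[c]\Id\ \text{ if }c\geq0,\qquad
\F_j\E_j\cong\E_j\F_j\oplus[-c]\Id\ \text{ if }c\leq0.
\]
\item[(c)] If $\nu$ has $m$ letters and $d_{-1}(\nu)=0$, then
$1_{\nu,0}A1_{\nu,0}$ is a free left $A(\nu)$-module with basis
\[
y_{m+1}^\ell,\qquad
\theta_\ell=\tau_m\cdots\tau_1\,\omega y_1^\ell\,\tau_1\cdots\tau_m
\qquad(\ell\geq0).
\]
\end{enumerate}
\end{thm}

Part (a) says that only weights of the parabolic Verma module occur. It passes
from fields to $\bZ$, and so to any $\Bbbk$, because the graded pieces of
$A(\nu)$ are finitely generated. Part (c) is the short exact sequence for
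$\E_0\F_0$, in the explicit form recalled in~\cite[\S3.2]{NV1}, at a weight where
$\F_0\E_0$ vanishes by (a).

\section{The floating dot as an extension}

In this section $\Bbbk=\bZ$.

\subsection{Adjoining roots}

Let $S_\nu$ be the polynomial ring on the coefficients of generic monic
polynomials $p_j(t)$ of degree $d_j$, for $j=\pm1,\dots,\pm n$. It is graded so
that each $p_j$ is homogeneous and $\deg t=2$. We put $S_\nu=0$ if some $d_j<0$,
and $p_0=0$. Modules are graded and finitely generated. We write $\Ext$ for the
sum of all the Ext groups, and give a class in $\Ext^l$ of internal degree $d$
the degree $q^d(q^2\lambda^2h)^l$.

For an $S_\nu$-module $N$ and $i\in I$, let
\[
F_iN=q^{1-d_i}\,N[x]/p_i(x)N[x],
\]
with no shift if $i=0$. We make it an $S_{\nu+i}$-module by dividing $p_i(t)$ by
$t-x$ (if $i\neq0$) and multiplying $p_j(t)$ by $t-x$ for each child $j$ of $i$.
So $F_0$ gives $p_1$ and $p_{-1}$ a new common root, while any other $F_i$ moves
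a root from $p_i$ to its child. For $j>0$ we can also move a root back:
\[
E_jN=q^{1-d_{j+1}}\,N[z]/p_{j+1}(z)N[z]
\]
is an $S_{\nu-j}$-module, with $p_{j+1}(t)$ divided and $p_j(t)$ multiplied by
$t-z$. These functors are exact, so they act on Ext groups. For a word $\bi$ we
set
\[
M_\bi=F_{i_m}\cdots F_{i_1}\bZ .
\]
This is a quotient of $\bZ[x_1,\dots,x_m]$.

Any composite of these functors sends $N$ to a quotient of a polynomial extension
of $N$. The new $p_l(t)$ acts on it as the polynomial part of the product of the
old $p_l(t)$ with all the factors $(t-x)^{\pm1}$ it has received. This expression
does not depend on the order of the functors.

\begin{lem}\label{lem:model}
Let $j>0$. The functors $E_j$ and $F_i$ $(i\in I)$ satisfy the relations of
Theorem~\ref{thm:action}(b). For an $S_\nu$-module $N$, an $S_{\nu+j}$-module $N'$
and $c=c_j(\nu)$, there are natural isomorphisms
\[
\Ext(F_jN,N')\cong q^{c-1}\Ext(N,E_jN'),\qquad
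\Ext(N',F_jN)\cong q^{c-1}\Ext(E_jN',N).
\]
\end{lem}

\begin{proof}
Both $F_j$ and $E_j$ are given by induction to the ring
$S_\nu[x]/(p_j(x))=S_{\nu+j}[x]/(p_{j+1}(x))$, followed by restriction. For $f$
monic of degree $d$ over a ring $S$, the coefficient of $x^{d-1}$ identifies
$\Hom_S(S[x]/(f),S)$ with $q^{2-2d}S[x]/(f)$. Hence $q^{c-1}E_j$ is right adjoint
to $F_j$, and $q^{1-c}F_j$ is right adjoint to $E_j$. Adjunctions between exact
functors extend to Ext groups.

For $i\neq j$, the modules $E_jF_iN$ and $F_iE_jN$ are the same quotient of
$N[x,z]$, with the same shift. The relations are $p_i(x)=p_{j+1}(z)=0$ if
$i\neq j+1$. If $i=j+1$, they say that $(t-x)(t-z)$ divides $p_i(t)$.

Now write $S=S_\nu$, $f=p_j$ and $g=p_{j+1}$, with $\deg f=d$ and $\deg g=e$. Up
to the common shift $q^{1-d-e}$, the functors $E_jF_j$ and $F_jE_j$ are given by
the bimodules
\[
X=S[x,z]/\bigl(f(x),(z-x)g(z)\bigr),\qquad
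Y=S[x,z]/\bigl(g(z),(x-z)f(x)\bigr).
\]
The second action of $S$ is through the same elements of $S[x,z]$ on $X$ and on
$Y$, and it agrees with the first modulo $x-z$. By symmetry we may assume
$c=d-e\geq0$. With $\lfloor\ \rfloor$ denoting the Euclidean quotient, the formula
\[
\phi(v)=v(x,z)-g(z)\,\lfloor v(x,x)/g(x)\rfloor
\]
defines a map $Y\to X$. It is $S$-linear and commutes with $x-z$, so it is a
bimodule map. So are the maps $S\to X$ sending $1$ to $x^\ell g(z)$, for
$0\leq\ell<c$, and after the shift they have degrees $1-c,3-c,\dots,c-1$.
Together they give a map $Y\oplus S^{c}\to X$. Since $\phi(x^\ell f(x))$ is
$-g(z)$ times a monic polynomial in $x$ of degree $c+\ell$, the image contains
$g(z)S[x]$, and then it is all of $X$. Both sides are free over $S$ of rank
$e(d+1)+c=d(e+1)$, so the map is an isomorphism.
\end{proof}

\subsection{The action of $A$}

Let $s$ exchange $x_1$ and $x_2$. Define $\tau\colon F_jF_iN\to F_iF_jN$ on
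$v\in N[x_1,x_2]$ by
\begin{equation}\label{eq:tau}
\tau(v)=
\begin{cases}
(-1)^i\,(v-sv)/(x_1-x_2)&\text{if } i=j,\\
(-1)^j\,(x_1-x_2)\,sv&\text{if $i$ is a child of $j$},\\
sv&\text{otherwise.}
\end{cases}
\end{equation}
This respects the relations defining $F_jF_iN$. Indeed, these are $p_i(x_1)$ and
$(x_2-x_1)p_j(x_2)$ if $j$ is a child of $i$. If $i=j$, they are the coefficients
of the remainder of $p_i(t)$ modulo $(t-x_1)(t-x_2)$, which are symmetric. In the
other cases they are $p_i(x_1)$ and $p_j(x_2)$. By the description of the new
$p_l$ above, $\tau$ is a natural map of $S_{\nu+i+j}$-modules.

The module $M_0$ of the one-letter word $0$ is $\bZ[x_1]$, with
$p_{-1}=p_1=t-x_1$. It has the self-extension
\[
\widetilde M_0=\bZ[x_1,\epsilon]/(\epsilon^2),\qquad
p_{-1}=t-x_1,\quad p_1=t-x_1-\epsilon ,
\]
whose class $[\widetilde M_0]\in\Ext^1(M_0,M_0)$ has degree $\lambda^2h$.

\begin{prop}\label{prop:rho}
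There is a homomorphism of graded algebras
\[
\rho\colon A(\nu)\longrightarrow\bigoplus_{\bi,\bj}\Ext_{S_\nu}(M_\bi,M_\bj)
\]
sending $1_\bi$ to the identity of $M_\bi$, the dot $y_r$ to $(-1)^{i_r}x_r$, the
crossing $\tau_r$ to the map~\eqref{eq:tau} in positions $r,r+1$, and $\omega$ to
$F_{i_m}\cdots F_{i_2}[\widetilde M_0]$. It turns the addition of a strand
labeled $i$ into the functor $F_i$.
\end{prop}

\begin{proof}
In the variables $(-1)^{i_r}x_r$, the formulas~\eqref{eq:tau} are the polynomial
representation of the KLR algebra~\cite[Proposition 2.3]{KL1}, and
$\bigoplus M_\bi$ is a quotient of it. So the KLR relations hold. The shift in
$F_i$ gives both crossings of adjacent labels degree $q$. If $i_1\neq0$, then
$M_\bi=0$.

Natural transformations of exact functors commute with Ext classes, so
$\rho(\omega)$ commutes with $x_r$ and $\tau_r$ for $r\geq2$. It commutes with
$x_1$, which acts on $M_0$ as an element of the ground ring. Its square vanishes
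because $M_0$ has projective dimension one.

It remains to check the second relation in~\eqref{eq:omega} on
$M_{00}=\bZ[x_1,x_2]$. Here $S_\nu=Z[w_1,w_2]$, where $Z$ is generated by the
coefficients of $p_{-1}$, and $p_{-1}-p_1=w_1t-w_2$. The module $M_{00}$ is free
over $Z$ and killed by $w_1$ and $w_2$. Hence
\[
\Ext(M_{00},M_{00})=\End_Z(M_{00})\otimes\Lambda(\vartheta_1,\vartheta_2),
\]
with $\vartheta_a$ dual to $w_a$. On $F_0\widetilde M_0$ we have $w_1=\epsilon$
and $w_2=\epsilon x_2$, so $\omega$ acts as $\vartheta_1+x_2\vartheta_2$. From
$\tau^2=0$ and $\tau x_2\tau=-\tau$ we get $\tau\omega\tau=-\tau\vartheta_2$.
Therefore
$\omega\tau\omega\tau=-\tau\vartheta_1\vartheta_2=-\tau\omega\tau\omega$.
\end{proof}

We let $Z_k$ act on $S_\nu$-modules, for $\nu_0=k$, through the coefficients of
$\prod_{j<0}p_j(t)$. On $M_\bi$ this product equals $\prod_{i_r=0}(t-x_r)$, so
$\rho$ is $Z_k$-linear.

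\subsection{Graded ranks}\label{ssec:ranks}

For $1\leq k\leq n$, let $\bg_k$ be the word $(0,-1,\dots,k-n)$. It draws a cup
and moves its left end as far left as possible. For $0\leq k\leq n$, let $\cW_k$
be the set of words
\[
\bg_1\,\bj_1\,\bg_2\,\bj_2\cdots\bg_k\,\bj_k ,
\]
where the $\bj_a$ are arbitrary words in the positive letters. For such a word
and $j<0$, we have $d_j=1$ if $j<k-n$, and $d_j=0$ otherwise.

Let $\bj\in\cW_k$ and $j>0$. Move $\E_j$ past the letters of $\bj$ with
Theorem~\ref{thm:action}(b), and do the same for $E_j$ with
Lemma~\ref{lem:model}. Both functors kill the module of the empty word, so we get
\begin{equation}\label{eq:expand}
\E_jP_\bj\oplus\bigoplus_\bl\kappa^-_\bl P_\bl\cong\bigoplus_\bl\kappa^+_\bl P_\bl,
\qquad
E_jM_\bj\oplus\bigoplus_\bl\kappa^-_\bl M_\bl\cong\bigoplus_\bl\kappa^+_\bl M_\bl .
\end{equation}
Here $\bl\in\cW_k$ runs over the words obtained from $\bj$ by deleting a letter
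$j$. The multiplicities $\kappa^\pm_\bl\in\mathbb N[q^{\pm1}]$ are the same in the
two formulas, and are invariant under $q\mapsto q^{-1}$.

\begin{prop}\label{prop:rank}
For $\bi,\bj\in\cW_k$ of the same content, $\Hom(P_\bi,P_\bj)$ and
$\Ext(M_\bi,M_\bj)$ are graded free $Z_k$-modules of the same finite graded rank
$r(\bi,\bj)$.
\end{prop}

\begin{proof}
We use induction on the length. Both modules are $\bZ$ for empty words, and both
vanish if some $d_j<0$. Note that $r$ is symmetric wherever it is defined,
by~\eqref{eq:flip}.

Suppose that one of the words ends with a positive letter, say $\bi=\bi'j$, and
let $c$ be the value of $c_j$ on the content of $\bi'$. By adjunction,
\eqref{eq:flip} and Lemma~\ref{lem:model}, we have $Z_k$-linear isomorphisms
\begin{align*}
\Hom(P_\bj,P_\bi)\cong\Hom(P_\bi,P_\bj)&\cong q^{c-1}\Hom(P_{\bi'},\E_jP_\bj),\\
\Ext(M_\bi,M_\bj)&\cong q^{c-1}\Ext(M_{\bi'},E_jM_\bj),\\
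\Ext(M_\bj,M_\bi)&\cong q^{c-1}\Ext(E_jM_\bj,M_{\bi'}).
\end{align*}
By~\eqref{eq:expand} and induction, these are direct summands of finitely
generated graded free $Z_k$-modules, so they are graded free. They all have
graded rank $q^{c-1}\sum_\bl(\kappa^+_\bl-\kappa^-_\bl)\,r(\bi',\bl)$.

Otherwise $\bi=\bi'\bg_k$ and $\bj=\bj'\bg_k$, with $\bi',\bj'\in\cW_{k-1}$. Let
$\nu$ be the content of $\bi'$, let $m$ be its length, and let $d=d_1(\nu)$. We
show that both modules are free over $Z_{k-1}[x]$ of graded rank
\begin{equation}\label{eq:cuprank}
(1+q^{-2d}\lambda^2h)\,r(\bi',\bj'),
\end{equation}
where $x$ is the dot on the new strand labeled $0$. This suffices, since
$Z_{k-1}[x]$ is free of finite rank over $Z_k$.

The ring acting on $M_\bi$ is $S_\nu[x,w]$, where the new polynomials are
$p_{k-n-1}=t-x$ and $(t-x)p_1(t)+w$. We have $M_\bi=M_{\bi'}[x]$ with $w$ acting
as zero, and likewise for $\bj$. Resolving by the Koszul complex of $w$ gives
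\[
\Ext(M_\bi,M_\bj)=\Ext(M_{\bi'},M_{\bj'})[x]\otimes\Lambda(\vartheta).
\]
The class $\vartheta$ dual to $w$ has degree $q^{-2d}\lambda^2h$, which
proves~\eqref{eq:cuprank} on this side.

We turn to $A$. Each letter $i<0$ of $\bg_k$ is added to a content with $d_i=1$
and $d_{i-1}=0$. There $\Res\F_i\cong\Id$, by Theorem~\ref{thm:action}(a) and (b).
Hence $\Hom(P_\bi,P_\bj)\cong1_{\bj'0}A1_{\bi'0}$ as $Z_k$-modules. We can apply
Theorem~\ref{thm:action}(c) to this, and $\theta_0$ has degree
$q^{-2d}\lambda^2h$. So~\eqref{eq:cuprank} follows once we know that
\[
y_{m+1}\theta_\ell\equiv\theta_{\ell+1}\quad\text{modulo } A(\nu)[y_{m+1}] .
\]
Slide the dot $y_{m+1}$ down through $\tau_m\cdots\tau_1$. Each correction term
omits one crossing $\tau_r$, so up to sign and idempotents it equals
\[
(\tau_{r-1}\cdots\tau_1\,\omega y_1^\ell)\cdot
(\tau_m\cdots\tau_{r+1}\,\tau_1\cdots\tau_m).
\]
The first factor lies in $A(\nu)$. The second is an ordinary KLR diagram whose
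last label is $0$ at the top and at the bottom. By the standard spanning
set~\cite[Theorem 2.5]{KL1}, it lies in
$A(\nu)[y_{m+1}]+A(\nu)\tau_mA(\nu)$. In the second summand $\tau_m$ crosses two
strands labeled $0$, and the first $m-1$ strands have $d_{-1}=-1$. This summand
therefore vanishes by Theorem~\ref{thm:action}(a).
\end{proof}

\subsection{The isomorphism}

Let $L$ be the ring $\bZ[\xi_1,\dots,\xi_k]$ with all the differences
$\xi_a-\xi_b$ $(a\neq b)$ inverted. It is flat over $Z_k$, viewed as the ring of
symmetric polynomials in the $\xi_a$.

\begin{prop}\label{prop:generic}
If $\nu$ is the content of a word in $\cW_k$, then $\rho\otimes_{Z_k}L$ is
surjective.
\end{prop}

\begin{proof}
A \emph{colored word} $\gamma$ is a word of content $\nu$ with a color
$\gamma(r)\in\{1,\dots,k\}$ on each letter, subject to the following condition.
In each color, the nonnegative letters read $0,1,2,\dots$ and the nonpositive
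letters read $0,-1,-2,\dots$, from left to right. In particular, each color
contains exactly one $0$. The \emph{type} of $\gamma$ is its set of pairs
(letter, color).

The ring $M_\bi$ is obtained from the polynomial ring in the $x_r$ with $i_r=0$ by
successively adjoining roots. After tensoring with $L$, this polynomial ring is
a product of $k!$ copies of $L$. On each factor, every polynomial whose root we
adjoin is a product of distinct factors $t-\xi_a$. So the Chinese remainder
theorem gives
\[
M_\bi\otimes_{Z_k}L=\prod_\gamma L_\gamma ,
\]
where $\gamma$ runs over the colorings of $\bi$, and $L_\gamma=L$ with
$x_r=\xi_{\gamma(r)}$. On $L_\gamma$, the polynomial $p_j$ is the product of the
$t-\xi_a$ over the colors $a$ that contain the parent of $j$ but not $j$.

Ext commutes with flat base change, so the target of $\rho\otimes L$ is the sum
of the groups $\Ext(L_\gamma,L_{\gamma'})$ over $S_\nu\otimes_{Z_k}L$. If the
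types differ, some $p_j(\xi_a)$ is zero on one module and invertible on the
other, and the group vanishes. If the types agree, the two modules are the same.
Now $S_\nu\otimes_{Z_k}L$ is a product of polynomial rings over $L$ in the $k$
coefficients of the $p_j$ with $j>0$, and $L_\gamma$ is a point of one of them.
Hence
\[
\Ext(L_\gamma,L_\gamma)=\Lambda_L(\partial_1,\dots,\partial_k),
\]
where $\partial_a$ is the class of the deformation that replaces $\xi_a$ by
$\xi_a+\epsilon$ in the $p_j$ with $j>0$. These classes are a basis of $\Ext^1$
because the Jacobian of the coefficients with respect to the roots is a product
of differences.

The image of $\rho\otimes L$ contains the projections onto the $L_\gamma$, which
are polynomials in the dots. Two colored words of the same type are linear
extensions of the same partial order. So they are related by exchanges of
adjacent letters that have different colors or opposite signs. For such an
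exchange, the component $L_\gamma\to L_{\gamma'}$ of~\eqref{eq:tau} is $\pm1$ or
$\pm(\xi_a-\xi_b)^{\pm1}$. Thus the image contains an isomorphism between any two
$L_\gamma$ of the same type.

Finally, the same splitting applied to $F_{i_m}\cdots F_{i_2}\widetilde M_0$ shows
that $\rho(\omega)$ acts on $L_\gamma$ as $\partial_{\gamma(1)}$. In each type,
any color can come first. So the image contains all the $\partial_a$, and hence
everything.
\end{proof}

\begin{thm}\label{thm:iso}
For $\bi,\bj\in\cW_k$ of the same content,
$\rho\colon\Hom(P_\bi,P_\bj)\to\Ext(M_\bi,M_\bj)$ is an isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rank}, the determinant of $\rho$ in homogeneous bases is
an element of $Z_k$ of degree zero, that is, an integer. By
Proposition~\ref{prop:generic} it is invertible in $L$, so it is $\pm1$.
\end{proof}

\section{Link homology}

\subsection{Braiding}

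Let $\bc\in\cW_n$ be the word with $\bj_a=(1,2,\dots,n-a)$. Its ladder consists of
$n$ nested cups, and all its $d_j$ equal $1$. The word of~\cite{NV1} differs from
it by exchanges of distant letters, which give isomorphic functors. On this
weight, the Rickard complexes of $\sigma_i$ and $\sigma_i^{-1}$ are
\begin{equation}\label{eq:rickard}
\F_i\E_i\xrightarrow{\ \varepsilon\ }q^{-1}\Id
\qquad\text{and}\qquad
q\Id\xrightarrow{\ \eta\ }\E_i\F_i .
\end{equation}
Here $\varepsilon$ and $\eta$ are the counit and unit of the adjunction between
induction and restriction, and $\Id$ is in homological degree $0$. A braid word
$b$ with $n_\pm$ positive and negative crossings gives a composite $\sigma_b$ of
these complexes. The complex of Naisse and Vaz is obtained by applying the cups,
then $\sigma_b$, then the caps, and normalizing by $\lambda^{n_+-n_-}$. Among the
caps, each $\E_0$ is $q\lambda^{-1}\Res$ and every other $\E_i$ is $\Res$. So
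\begin{equation}\label{eq:defC}
C(\cl(b))=\lambda^{n_+-n_-}(q\lambda^{-1})^n\,\Hom(P_\bc,\sigma_bP_\bc).
\end{equation}

Let $R=\Bbbk[u_1,\dots,u_n]$ and $B_i=q^{-1}R\otimes_{R^{s_i}}R$. The Rouquier
complex $T_b$ is the tensor product, over the crossings of $b$, of the complexes
\begin{equation}\label{eq:rouquier}
B_i\xrightarrow{\ 1\otimes1\,\mapsto\,1\ }q^{-1}R
\qquad\text{and}\qquad
qR\xrightarrow{\ 1\,\mapsto\,u_i\otimes1-1\otimes u_{i+1}\ }B_i ,
\end{equation}
with $R$ in homological degree $0$. Its terms are sums of shifted Bott--Samelson
bimodules, that is, tensor products of the $B_i$. These complexes satisfy the
braid relations up to homotopy~\cite{Ro1}, also over $\bZ$~\cite{Kr}. We apply
$\HH=\Ext_{R\otimes R}(R,-)$ to complexes term by term.

\begin{thm}\label{thm:HH}
Over any commutative ring $\Bbbk$, there is an isomorphism of complexes
\[
C(\cl(b))\cong\lambda^{n_+-n_-}(q\lambda^{-1})^n\,\HH(T_b).
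\]
Moreover, $\HH(B)$ is free over $Z_n$ for every Bott--Samelson bimodule $B$.
\end{thm}

\begin{proof}
First let $\Bbbk=\bZ$. Let $\cP$ and $\cM$ be the categories of direct summands of
finite sums of $q$-shifts of the $P_\bi$ and of the $M_\bi$, for $\bi\in\cW_n$,
with maps of degree zero. By Theorem~\ref{thm:iso}, $\rho$ gives an equivalence
$\cP\to\cM$ together with natural isomorphisms
$\Hom(X,X')\cong\Ext(\rho X,\rho X')$.

For $i>0$, this equivalence intertwines $\F_i$ and $F_i$. By~\eqref{eq:expand},
the right adjoints of these functors preserve $\cP$ and $\cM$. By uniqueness of
adjoints, $\rho$ intertwines them too, compatibly with units and counits. So it
carries the complexes~\eqref{eq:rickard} to the same complexes formed with $E_i$
and $F_i$.

For the content of $\bc$, write $p_j=t-u_j$ and $p_{-j}=t-u'_j$. Then $S_\nu$ is
$R\otimes R$ and $M_\bc$ is the diagonal bimodule $R$. On this weight, $F_iE_i$
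and $E_iF_i$ both consist of restriction to $R^{s_i}$ followed by induction, with
shift $q^{-1}$. The counit and the unit are the maps~\eqref{eq:rouquier}. Hence
$\rho(\sigma_bP_\bc)\cong T_b$, and the isomorphism follows
from~\eqref{eq:defC}. Every Bott--Samelson bimodule $B$ lies in $\cM$, so $\HH(B)$
is free over $Z_n$ by Proposition~\ref{prop:rank}.

Both sides commute with extension of scalars from $\bZ$ to $\Bbbk$. For the left
side this holds because $A$ is given by generators and relations, and the complex
is made of tensor products of bimodules. For the right side it holds because the
Koszul complex computing $\HH(B)$ is a bounded complex of free abelian groups
with free cohomology.
\end{proof}

\subsection{Invariance under the Markov moves}

\begin{prop}\label{prop:markov}
The homotopy type of $C(\cl(b))$ depends only on the braid $b$, and is invariant
under both Markov moves.
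\end{prop}

\begin{proof}
We may take $\Bbbk=\bZ$ and work with $\HH(T_b)$. The braid relations hold because
they hold for $T_b$. For Bott--Samelson bimodules $B$ and $B'$, the self-duality
of the Koszul resolution identifies $\HH^l(B\otimes_RB')$ naturally with a shift
of $\Tor^{R\otimes R}_{n-l}(B,B')$. This is symmetric in $B$ and $B'$, which gives
invariance under conjugation.

Now let $b$ have $n-1$ strands, and put $K=\HH(T_b)$ and $T=T_b[u_n]$. Let
$B=B_{n-1}$, and let $R_s$ be $R$ with its right action twisted by $s=s_{n-1}$.
The maps~\eqref{eq:rouquier} fit into exact sequences
\begin{equation}\label{eq:ses}
0\to qR_s\to B\to q^{-1}R\to0,\qquad 0\to qR\to B\to q^{-1}R_s\to0,
\end{equation}
which remain exact after tensoring with $T$.

On $T\otimes_RR_s$, the difference of the left and right actions of $u_n$ is monic
in the adjoined variable. It is therefore injective, and its cokernel is $T_b$.
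The Koszul resolution then gives $\HH(T\otimes_RR_s)\cong\lambda^2h\,K$.

The left action of $u_n$ on $T\otimes_RR_s$ equals the right action of $u_{n-1}$.
So $\HH(T\otimes_RR_s)$ is killed by $u_{n-1}-u_n$, and hence by the discriminant
in $Z_n$. The terms of $\HH(T)$ and $\HH(T\otimes_RB)$ are free over $Z_n$, by
Theorem~\ref{thm:HH}. Thus, in the long exact sequences of~\eqref{eq:ses}, all
maps out of $\HH(T\otimes_RR_s)$ vanish. As connecting maps have degree
$q^2\lambda^2h$, we are left with short exact sequences of complexes
\begin{gather*}
0\to\HH(T\otimes_RB)\to q^{-1}\HH(T)\to q^{-1}K\to0,\\
0\to q\HH(T)\to\HH(T\otimes_RB)\to q^{-1}\lambda^2h\,K\to0 .
\end{gather*}
They give quasi-isomorphisms
\[
\HH(T_{b\sigma_{n-1}})\to q^{-1}K,\qquad
\HH(T_{b\sigma_{n-1}^{-1}})\to q^{-1}\lambda^2K .
\]
In each $q$- and $\lambda$-degree these are maps of bounded complexes of free
abelian groups, so they are homotopy equivalences. The shifts cancel the extra
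factor $\lambda^{\pm1}q\lambda^{-1}$ in the normalization.
\end{proof}

\subsection{Comparison with the Khovanov--Rozansky homology}

Khovanov's theorem~\cite[Theorem 1]{Kh} states that over $\bQ$, with $R$ replaced
by its subring generated by the $u_i-u_{i+1}$, the homology of $\HH(T_b)$ is the
reduced homology of~\cite{KR}, after regrading. Using all of $R$ tensors it with
$\HH(\bQ[u])$, and gives the unreduced homology $\HKR(b)$. We keep the crossing
convention~\eqref{eq:rouquier}, which is that of~\cite{NV1} and the mirror of the
one in~\cite{Kh}.

\begin{cor}\label{cor:final}
The homology $H(b)$ of $C(\cl(b))$ is a triply graded link invariant, and its
Euler characteristic is the HOMFLY-PT polynomial of the closure of $b$. Over
$\bQ$, it is isomorphic to $\HKR(b)$, after regrading.
\end{cor}

\begin{proof}
Invariance follows from Proposition~\ref{prop:markov} and Markov's theorem. Let
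$\chi$ be the graded rank of $C(\cl(b))$ at $h=-1$. In the Grothendieck group, the
two complexes~\eqref{eq:rouquier} have classes $q^{-1}-[B_i]$ and $q-[B_i]$.
Therefore
\[
\lambda^{-1}\chi(L_+)-\lambda\,\chi(L_-)=(q^{-1}-q)\,\chi(L_0)
\]
for every skein triple of braid closures. On the unknot,
\[
\chi=q\lambda^{-1}\frac{1-\lambda^2}{1-q^2}=\frac{\lambda-\lambda^{-1}}{q-q^{-1}} .
\]
These properties characterize the HOMFLY-PT polynomial. The last assertion
follows from Theorem~\ref{thm:HH} and Khovanov's theorem.
\end{proof}

\begin{rem}
It is conjectured in~\cite[\S4.3]{NV1} that closing up with cups and caps is
isomorphic to Hochschild homology, as a functor on the diagrammatic Soergel
category. The proof of Theorem~\ref{thm:HH} gives such an isomorphism on objects,
compatible with the maps in the Rickard complexes. We have not needed to compare
the other generating morphisms.
\end{rem}

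\begin{thebibliography}{99}

\bibitem{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane,
\emph{Serre duality for Khovanov--Rozansky homology},
Selecta Math. 25 (2019), arXiv:1902.08281.

\bibitem{Kh} M.~Khovanov,
\emph{Triply-graded link homology and Hochschild homology of Soergel bimodules},
Internat. J. Math. 18 (2007), arXiv:math/0510265.

\bibitem{KL1} M.~Khovanov and A.~Lauda,
\emph{A diagrammatic approach to categorification of quantum groups I},
Represent. Theory 13 (2009).

\bibitem{KL3} M.~Khovanov and A.~Lauda,
\emph{A categorification of quantum $\mathfrak{sl}(n)$},
Quantum Topol. 1 (2010).

\bibitem{KR} M.~Khovanov and L.~Rozansky,
\emph{Matrix factorizations and link homology II},
Geom. Topol. 12 (2008).

\bibitem{KS} M.~Khovanov and J.~Sussan,
\emph{The Soergel category and the redotted Webster algebra},
arXiv:1605.02678.

\bibitem{Kr} D.~Krasner,
\emph{Integral HOMFLY-PT and $sl(n)$-link homology},
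Int. J. Math. Math. Sci. (2010), arXiv:0910.1790.

\bibitem{MSV} M.~Mackaay, M.~Sto\v{s}i\'c and P.~Vaz,
\emph{A diagrammatic categorification of the $q$-Schur algebra},
Quantum Topol. 4 (2013).

\bibitem{NV0} G.~Naisse and P.~Vaz,
\emph{An approach to categorification of Verma modules},
Proc. Lond. Math. Soc. 117 (2018), arXiv:1603.01555.

\bibitem{NV1} G.~Naisse and P.~Vaz,
\emph{2-Verma modules and the Khovanov--Rozansky link homologies},
Math. Z. 299 (2021), arXiv:1704.08485.

\bibitem{NV2} G.~Naisse and P.~Vaz,
\emph{2-Verma modules},
J. Reine Angew. Math. 782 (2022), arXiv:1710.06293.

\bibitem{QR} H.~Queffelec and D.~Rose,
\emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of
Khovanov--Rozansky homology via categorical skew Howe duality},
Adv. Math. 302 (2016).

\bibitem{QS} H.~Queffelec and A.~Sartori,
\emph{HOMFLY-PT and Alexander polynomials from a doubled Schur algebra},
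Quantum Topol. 9 (2018).

\bibitem{Ra} J.~Rasmussen,
\emph{Some differentials on Khovanov--Rozansky homology},
Geom. Topol. 19 (2015).

\bibitem{Ro1} R.~Rouquier,
\emph{Categorification of $\mathfrak{sl}_2$ and braid groups},
Contemp. Math. 406 (2006).

\bibitem{Ro2} R.~Rouquier,
\emph{Khovanov--Rozansky homology and 2-braid groups},
Contemp. Math. 684 (2017).

\bibitem{So} W.~Soergel,
\emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen},
J. Inst. Math. Jussieu 6 (2007).

\bibitem{We} B.~Webster,
\emph{Three perspectives on categorical symmetric Howe duality},
with an appendix by J.~Guan, arXiv:2001.07584.

\end{thebibliography}

\end{document}
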